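\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dimh}{\operatorname{dim_H}}
\newcommand{\aL}{\alpha_{\mathcal L}}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\amax}{\alpha_{\max}}

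\title[The multifractal spectrum of self-affine curves]{The multifractal spectrum of self-affine curves\\ and refinable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Rham's curves and Daubechies' wavelets are built from affine copies of themselves, and their H\"older exponent changes from point to point. For general curves of this kind, the multifractal spectrum was known under a domination assumption, and only in part. We compute the whole spectrum of every self-affine curve, for arbitrary invertible matrices and an arbitrary partition of the interval. The decreasing part is always a Legendre transform. The increasing part is given by a min-max formula involving the irreducible diagonal blocks of the matrices and the order in which they are coupled. It also holds for scalar components, and this gives the increasing part of the spectrum of all Daubechies wavelets. The proofs compare the oscillations along an orbit with idealized multiplicative ones, and reassemble selected stretches of orbits into Cantor sets.
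\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In 1947, de Rham described the curve obtained by repeatedly cutting the corners of a polygon in fixed proportions \cite{deRham}. Each arc of the limit is the union of two affine images of itself. Forty years later, the same functional equations reappeared in subdivision schemes and in the construction of compactly supported wavelets \cite{Dau}. Daubechies and Lagarias \cite{DL92} expressed the global smoothness of their solutions through a joint spectral radius, and observed that the local smoothness depends on the digits of the point. This raises the problem of computing the Hausdorff dimension of the set of points with a given H\"older exponent, and of comparing it with the Legendre transform predicted by Frisch and Parisi \cite{FP}.

The answer is known when the matrices are essentially scalar. Daubechies and Lagarias \cite{DL94} treated a family of special refinement equations, and found non-concave spectra. Jaffard \cite{Jaf} studied self-similar functions, and Allaart \cite{All18,All20}, building on Dubuc \cite{Dub}, settled the case of real functions with a self-affine graph. Less is known for non-commuting matrices. Protasov \cite{Pro} studied the range of the exponents and their almost sure value. The closest result to ours is due to B\'ar\'any, Kiss and Kolossv\'ary \cite{BKK}. Assuming a dominated splitting of index one, they computed the spectrum of an affine zipper on a subinterval of exponents, and on the full range under an additional condition. The general case was left open. We solve it here.

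\medskip
\noindent{\bf Self-affine functions.} Fix $N\geq2$ and points $0=z_0<z_1<\dots<z_N=1$. Let $S_i$ be an affine bijection from $[0,1]$ onto $[z_{i-1},z_i]$, of either orientation, and put $r_i=z_i-z_{i-1}$. For a word $w=i_1\cdots i_k$, possibly empty, write
\[
S_w=S_{i_1}\circ\dots\circ S_{i_k},\qquad I_w=S_w([0,1]),\qquad r_w=|I_w|,\qquad \ell(w)=-\log r_w .
\]

\begin{definition}
A continuous map $f=(f_1,\dots,f_d):[0,1]\to\R^d$ is \emph{self-affine} if the functions $f_\iota\circ S_w$ span a finite-dimensional space on which every operator $g\mapsto g\circ S_i$ is injective.
\end{definition}

The main examples are the continuous solutions of
\begin{equation}\label{eq:zipper}
f\circ S_i=A_if+P_i\qquad(1\leq i\leq N),
\end{equation}
where $A_i\in GL_d(\R)$ and the $P_i$ are polynomial maps. Constant $P_i$ give the affine zippers of \cite{BKK}. Any linear image of a solution of \eqref{eq:zipper}, for instance one coordinate, is also self-affine.

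Fix an integer $n\geq0$, and let $\cP_n$ be the space of polynomials of degree at most $n$. For an interval $J$, set $\osc(g,J)=\inf_{P\in\cP_n}\sup_J|g-P|$. For a vector function, take the maximum over the coordinates. Write $B(x,\delta)=[x-\delta,x+\delta]\cap[0,1]$.

\begin{definition}
The exponent (of order $n$) and the multifractal spectrum of $f$ are
\[
h_f(x)=\liminf_{\delta\to0}\frac{\log\osc(f,B(x,\delta))}{\log\delta},\qquad
d_f(\alpha)=\dimh\{x\in[0,1]:h_f(x)=\alpha\},
\]
with $\dimh\emptyset=-\infty$.
\end{definition}

For $n=0$, this is the exponent $\liminf_{y\to x}\log|f(y)-f(x)|/\log|y-x|$ studied in \cite{BKK}. For $n$ large, it is the usual pointwise H\"older exponent (see Section \ref{sec:osc}). We treat all orders together.

\medskip
\noindent{\bf Main results.} Let $V$ be the span of the functions $f_\iota\circ S_w$ modulo $\cP_n$. We always assume $V\neq\{0\}$, which only excludes $f\in\cP_n^d$. We write operators on the right, and put $gT_w=g\circ S_w$. The $T_w$ are invertible on $V$, and $T_{uv}=T_uT_v$. We call $f$ \emph{closed} if its coordinates span $V$. A solution of \eqref{eq:zipper} is closed as soon as $n\geq\max_i\deg P_i$. In particular, affine zippers are closed for every $n$.

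Put the $T_i$ simultaneously in block triangular form with irreducible diagonal blocks. Number the non-equivalent blocks $1,\dots,m$, and let $T_{w,j}$ be the block of $T_w$ with number $j$. For $L>0$, let $\Lambda(L)$ be the set of words $w$ with $\ell(w^-)<L\leq\ell(w)$, where $w^-$ is $w$ without its last letter. For $L\leq0$, let $\Lambda(L)$ consist of the empty word.

\begin{definition}\label{def:data}
For $q\in\R$, set
\[
\tau(q)=-\lim_{L\to\infty}\frac1L\log\sum_{w\in\Lambda(L)}\|T_w\|^q,\qquad
\tau_j(q)=-\lim_{L\to\infty}\frac1L\log\sum_{w\in\Lambda(L)}\|T_{w,j}\|^q .
\]
Let $V_j$ be the smallest invariant subspace such that the block $j$ does not occur in $V/V_j$. We write $j\to k$ if the block $k$ occurs in $V_j$. Finally, set
\[
\gamma_j=\min\{h_g(z_i):\ g\in V_j\setminus\{0\},\ 0<i<N\},\qquad
\Theta_j=\{\tau_k:\ j\to k\}\cup\{q\mapsto\gamma_jq\}.
\]
\end{definition}

The functions $\tau$ and $\tau_j$ are concave, and $j\to j$ for every $j$. Put $\tau^*(\alpha)=\inf_{q\in\R}(\alpha q-\tau(q))$ and
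\[
\alpha_j=\lim_{q\to+\infty}\frac{\tau_j(q)}q,\qquad \amin=\min_j\min(\alpha_j,\gamma_j),\qquad
\aL=\tau'(0+),\qquad \amax=\lim_{q\to-\infty}\frac{\tau(q)}q .
\]

\begin{theorem}\label{thm:main}
Let $f$ be self-affine.
\begin{itemize}
\item[$(i)$] One has $h_f\geq\amin$ everywhere, and $h_f=\aL$ Lebesgue almost everywhere.
\item[$(ii)$] For every $\alpha\in[\amin,\aL]$, $d_f(\alpha)$ is equal to
\begin{equation}\label{eq:D}
D(\alpha):=\max_{1\leq j\leq m}\ \max_{\theta\in\Theta_j}\ \inf_{0\leq q\leq q'}\ \max\big\{\alpha q-\tau_j(q),\ \alpha q'-\theta(q')\big\}.
\end{equation}
\item[$(iii)$] For every $\alpha\in(\aL,\amax]$, one has $d_f(\alpha)\geq\tau^*(\alpha)$. If $f$ is closed, equality holds and $h_f\leq\amax$ everywhere.
\end{itemize}
\end{theorem}

This determines the whole spectrum of every closed $f$. For affine zippers, it tells where the multifractal formalism can fail.

\begin{corollary}\label{cor:zipper}
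Let $f$ be a non-constant affine zipper and $n=0$. The functions $q\mapsto\gamma_jq$ can be omitted from \eqref{eq:D}, and $d_f\leq\tau^*$. Equality holds on $[\aL,\amax]$ and at every $\alpha=\tau'(q)$ with $q>0$. It holds on all of $[\amin,\amax]$ if the $T_i$ are irreducible, or if $\tau$ is differentiable on $(0,\infty)$.
\end{corollary}

The next result concerns the Daubechies scaling function $\varphi$ with $M\geq2$ vanishing moments. Here $S_1(x)=x/2$ and $S_2(x)=(x+1)/2$. The function $\tau$ is that of the two transition matrices taken modulo polynomials, which have size $M-1$.

\begin{theorem}\label{thm:daub}
Let $g=\sum_{k\in\Z}\xi_k\varphi(\cdot-k)$ not be a polynomial. Its spectrum for the pointwise H\"older exponent on $\R$ equals $\tau^*$ for $\alpha\leq\aL$, and is at least $\tau^*$ on $(\aL,\amax]$. The same holds for the Daubechies wavelet. The spectrum of the curve $(\varphi(x+k))_{0\leq k\leq2M-2}$, $x\in[0,1]$, equals $\tau^*$ on the whole range.
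\end{theorem}

In general, neither $\tau$ nor the diagonal blocks determine the spectrum.

\begin{proposition}\label{prop:example}
For $n=0$, there are two planar affine zippers $f^+$ and $f^-$, with the same diagonal blocks and the same function $\tau$, and a number $H<1$, such that $d_{f^-}(\alpha)<d_{f^+}(\alpha)=\tau^*(\alpha)=\alpha$ for every $\alpha\in(H,1)$. The spectrum of $f^-$ has a jump at $\alpha=1$.
\end{proposition}

\noindent{\bf Comments on Theorem \ref{thm:main}.}
\begin{itemize}
\item[$(a)$] Formula \eqref{eq:D} describes orbits made of two consecutive stretches. The first one is governed by the block $j$ and produces entropy. The second one is governed by $\theta$ and produces a large oscillation. The reverse order brings no gain, because one can cover the points at the end of the stretch of low entropy. This is the origin of the constraint $q\leq q'$.
\item[$(b)$] The function $q\mapsto\gamma_jq$ matters only when a derivative jumps at one of the points $z_i$. For $\dim V=1$, it accounts for the linear part of the spectrum found by Allaart \cite{All20}.
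\item[$(c)$] The method comes from the work of Buczolich, Demichel and Seuret on the von Koch functions \cite{BDS}. There the slopes along an orbit are not multiplicative. These authors compare them with idealized multiplicative slopes, isolate the stretches where they increase rapidly, and glue these stretches to Lebesgue-typical blocks to form new iterated function systems. Here $\|T_w\|$ plays the role of the slope, and the diagonal blocks play that of the idealized slopes.
\item[$(d)$] For irreducible matrices, the symbolic level sets of the Lyapunov exponent were determined by Feng \cite{Feng}, whose connecting words we use. The identity $\tau=\min_j\tau_j$ on $[0,\infty)$ is due to Feng and K\"aenm\"aki \cite{FK}. Non-concave spectra caused by reducibility also occur for overlapping self-similar measures \cite{Tes,Rut}. The use of rapidly increasing scales in Section \ref{sec:lower} goes back to Jarn\'ik and Besicovitch.
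\end{itemize}

\medskip
\noindent{\bf Open questions.} Our results leave the following points unsettled.
\begin{itemize}
\item[$(1)$] When $f$ is not closed, we only bound the decreasing part from below. What is its exact value for the scalar function $\varphi$ when $M\geq3$?
\item[$(2)$] What replaces \eqref{eq:D} when some of the matrices are singular?
\item[$(3)$] Is there a similar formula for subdivision surfaces?
\end{itemize}

\medskip
\noindent{\bf Outline of the paper.} Section \ref{sec:cocycle} decomposes the operators $T_w$. Section \ref{sec:estimates} turns this decomposition into estimates on the oscillations of $f$. The increasing part of $d_f$ is bounded from above in Section \ref{sec:upper} and from below in Section \ref{sec:lower}. The decreasing part is treated in Section \ref{sec:decreasing}. The three other statements are proved in Section \ref{sec:applications}.

\section{The linear cocycle and the associated decomposition of $T_w$}\label{sec:cocycle}

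The letters $c$ and $C$ denote positive constants. We write $u\preceq w$ when $u$ is a prefix of $w$, and $\ell_*=\max_i\ell(i)$. A point $x$ is identified with one of its codings, whose prefix of length $k$ is $x|k$.

\subsection{Oscillations and words}\label{sec:osc}

We equip $V$ with the norm $\|g\|=\osc(g,[0,1])$. For every interval $J\subset[0,1]$, $\osc(\cdot,J)$ is a seminorm on $V$, and
\begin{equation}\label{eq:osc}
\osc(g,S_wJ)=\osc(gT_w,J).
\end{equation}
Hence $\|T_w\|\leq1$. By invertibility, there is $C_0>0$ with $\|T_w^{-1}\|\leq r_w^{-C_0}$ for all $w$.

Let $\widehat I_w$ be the set of points of $[0,1]$ at distance at most $r_w$ from $I_w$, and put $\omega(w)=\osc(f,\widehat I_w)$. Then $\omega(wv)\leq\omega(w)$ and $\|fT_w\|\leq\omega(w)$. If $x\in I_w$, then $B(x,r_w)\subset\widehat I_w\subset B(x,2r_w)$. Therefore
\begin{equation}\label{eq:homega}
h_f(x)=\liminf_{k\to\infty}\frac{-\log\omega(x|k)}{\ell(x|k)}.
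\end{equation}

The following lemma is classical.

\begin{lemma}\label{lem:taylor}
Let $\beta>0$ not be an integer. Let $J_\delta$ be $B(x,\delta)$, or its non-degenerate left or right half. If $\osc(g,J_\delta)=O(\delta^\beta)$, there is a unique polynomial $P$ of degree at most $\min(n,\beta)$ such that $\sup_{J_\delta}|g-P|=O(\delta^\beta)$.
\end{lemma}

\begin{proof}
Let $P_k\in\cP_n$ be a best approximation of $g$ on $J_{2^{-k}}$. The coefficient of $(y-x)^\kappa$ in $P_{k+1}-P_k$ is $O(2^{-k(\beta-\kappa)})$. So the corresponding coefficient of $P_k$ converges at this rate if $\kappa<\beta$, and is $O(2^{k(\kappa-\beta)})$ if $\kappa>\beta$. The limits define $P$. Uniqueness is clear.
\end{proof}

Thus the pointwise H\"older exponent $H_f$ satisfies $\min(H_f,n+1)\leq h_f\leq H_f$. Once $n$ exceeds the degrees of all polynomials in the span of the $f_\iota\circ S_w$, the space $V$ and the $T_w$ no longer depend on $n$. Since $\|fT_w\|\geq cr_w^{C_0}$, the exponent $h_f$ is then bounded independently of $n$. Hence $h_f=H_f$ everywhere for $n$ large.

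\subsection{The diagonal blocks and the connecting words}

Let $\cA$ be the algebra spanned by the $T_w$. It contains their inverses. Fix a finite set of words $\cK$ such that the $T_K$, $K\in\cK$, span $\cA$.

By the Wedderburn--Malcev theorem \cite[\S72]{CR},
\[
\cA=\cB_1\oplus\dots\oplus\cB_m\oplus\cR,
\]
where the radical $\cR$ is an ideal with $\cR^\nu=0$ for some $\nu$, the $\cB_j$ are simple subalgebras, and $\cB_j\cB_k=0$ for $j\neq k$. Let $e_j$ be the unit of $\cB_j$. The $\cB_j$ correspond to the non-equivalent diagonal blocks, and we identify $T_{w,j}$ with the component of $T_w$ in $\cB_j$. In particular, $T_{uv,j}=T_{u,j}T_{v,j}$ and $cr_w^{C_0}\leq\|T_{w,j}\|\leq C\|T_w\|$.

The block $j$ is absent from $V/U$ exactly when $Ve_j\subset U$. Hence
\[
V_j=Ve_j\cA,\qquad\text{and}\qquad j\to k\iff e_j\cA e_k\neq0 .
\]
A \emph{chain} is a sequence $(j_0,\dots,j_p)$, with $p<\nu$, such that $j_l\to j_{l'}$ whenever $l\leq l'$.

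\begin{lemma}\label{lem:expand}
Let $R_i\in\cR$ be the radical component of $T_i$. Then $T_w$ is a sum of at most $C(1+|w|)^\nu$ terms of the form
\begin{equation}\label{eq:term}
T_{w_0,j_0}\,R_{i_1}\,T_{w_1,j_1}\cdots R_{i_p}\,T_{w_p,j_p},
\end{equation}
where $w=w_0i_1w_1\cdots i_pw_p$ and $(j_0,\dots,j_p)$ is a chain. Such a term has norm at most $C\prod_l\|T_{w_l,j_l}\|$, and its image lies in every $V_{j_l}$. It vanishes on $V_j$ unless $j\to j_l$ for every $l$.
\end{lemma}

\begin{proof}
Expand the product of the $T_i=\sum_jT_{i,j}+R_i$. Terms with at least $\nu$ radical factors vanish. The rest follows from $T_{w_l,j_l}=e_{j_l}T_{w_l,j_l}e_{j_l}$.
\end{proof}

The terms \eqref{eq:term} may cancel each other. The next lemma shows that short connecting words prevent this.

\begin{lemma}\label{lem:connect}
\begin{itemize}
\item[$(i)$] For every seminorm $\cN$ on $V$, every word $u$ and every $g\in V$,
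\[
\max_{\iota,\ K\in\cK}\cN(f_\iota T_{uK})\,\|g\|\geq c\,r_u^{C_0}\,\cN(g).
\]
\item[$(ii)$] If $j\to k$, then for all words $u$ and $v$,
\[
\max_{K\in\cK}\|T_{uKv}\|\geq c\,\|T_{u,j}\|\,\|T_{v,k}\| .
\]
\end{itemize}
The constant $c$ depends only on $f$ and $n$.
\end{lemma}

\begin{proof}
$(i)$ Since $V=\sum_\iota f_\iota\cA$, we can write $g=\sum_\iota f_\iota X_\iota$ with $X_\iota\in\cA$ and $\|X_\iota\|\leq C\|g\|$. Write $X_\iota=T_u(T_u^{-1}X_\iota)$ and expand $T_u^{-1}X_\iota$ on the $T_K$.

$(ii)$ Put $\cR^0=\cA$, and let $l$ be maximal such that $\mathcal M=e_j\cR^le_k$ is nonzero. For $X\in\mathcal M$, maximality gives
\[
e_jT_uXT_ve_k=T_{u,j}XT_{v,k}.
\]
Let $b\in\cB_j$ and $b'\in\cB_k$ be nonzero. By simplicity, $\cB_jb\cB_j=\cB_j$ and $\cB_kb'\cB_k=\cB_k$. As $\cB_j\mathcal M\cB_k=\mathcal M$, it follows that $b\mathcal Mb'\neq0$. By compactness, there is $X\in\mathcal M$ of norm $1$ with $\|bXb'\|\geq c\|b\|\|b'\|$. Apply this to $b=T_{u,j}$ and $b'=T_{v,k}$, and expand $X$ on the $T_K$.
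\end{proof}

\section{Estimates on the pointwise regularity of $f$}\label{sec:estimates}

\subsection{The functions $\tau$ and $\tau_j$}

Let $Z(L,q)$ and $Z_j(L,q)$ be the two sums in Definition \ref{def:data}.

\begin{lemma}\label{lem:tau}
The limits $\tau$ and $\tau_j$ exist. They are concave, Lipschitz, and equal to $-1$ at $0$. Moreover:
\begin{itemize}
\item[$(i)$] $\sum_w\|T_{w,j}\|^qr_w^{-t}<\infty$ whenever $t<\tau_j(q)$;
\item[$(ii)$] $\tau_j(q)\leq\alpha_jq$ for $q\geq0$, and $\tau(q)\leq\amax q$ for $q\leq0$;
\item[$(iii)$] $\|T_{w,j}\|\leq C_\eps r_w^{\alpha_j-\eps}$ for every $\eps>0$;
\item[$(iv)$] $\tau=\min_j\tau_j$ on $[0,\infty)$, so that $\aL=\min_j\tau_j'(0+)$.
\end{itemize}
\end{lemma}

\begin{proof}
By invertibility, changing $L$ by a bounded amount changes $Z(L,q)$ by a bounded factor. The words of $\Lambda(L+L')$ are the $uv$ with $u\in\Lambda(L)$ and $v\in\Lambda(L+L'-\ell(u))$. Hence, up to a constant, $Z(\cdot,q)$ is submultiplicative for $q\geq0$ and supermultiplicative for $q\leq0$. The same holds for $Z_j$, and Fekete's lemma gives the limits. Concavity follows from H\"older's inequality, the Lipschitz bound from $r_w^{C_0}\leq\|T_w\|\leq1$, and the value at $0$ from $\#\Lambda(L)\asymp e^L$.

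Every word belongs to $\Lambda(k\min_i\ell(i))$ for some integer $k$. This gives $(i)$, and $(i)$ with $q$ large gives $(iii)$. If $Q/q\geq1$, then $Z(L,Q)\leq Z(L,q)^{Q/q}$, and likewise for $Z_j$. Letting $|Q|\to\infty$ gives $(ii)$.

For $q\geq0$, the inequality $\tau\leq\tau_j$ is clear. If $t<\min_j\tau_j(q)$, then Lemma \ref{lem:expand} and $(i)$ show that $\sum_w(1+|w|)^{-\nu q}\|T_w\|^qr_w^{-t}$ is finite. So $\tau(q)\geq t$, which proves $(iv)$.
\end{proof}

\begin{lemma}\label{lem:ae}
One has $h_f\leq\aL$ almost everywhere.
\end{lemma}

\begin{proof}
Under Lebesgue measure, the digits are independent with law $(r_i)$. By the Furstenberg--Kesten theorem \cite{FuKe}, $-\log\|T_{x|k}\|/\ell(x|k)$ converges almost everywhere to a constant $\beta$.

Let $\beta'<\beta$. For $k$ large, $\sum_{|w|=k}r_w\log(\|T_w\|r_w^{-\beta'})<0$. Hence $\sum_{|w|=k}r_w(\|T_w\|r_w^{-\beta'})^q<1$ for small $q>0$. Submultiplicativity then gives $\tau(q)\geq\beta'q-1$. Thus $\beta\leq\aL$.

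Fix a word $u$ and a typical point $y$. Apply Lemma \ref{lem:connect}$(i)$ to $\cN(g)=\|gT_{y|k}\|$. There is $K\in\cK$ such that $\|fT_{uK}T_{y|k}\|\geq cr_u^{C_0}\|T_{y|k}\|$ for infinitely many $k$, and so $h_f(S_{uK}y)\leq\beta$. Hence $\{h_f\leq\beta\}$ fills a proportion at least $\min_Kr_K/\#\cK$ of every $I_u$. The density theorem concludes the proof.
\end{proof}

\subsection{The oscillation of $f$ on an arbitrary interval}

\begin{proposition}\label{prop:interval}
Let $\eps>0$, and let $J\subset[0,1]$ be an interval of length $e^{-L}$. There are a chain $(j_0,\dots,j_p)$, a word $w=w_0i_1w_1\cdots i_pw_p$, a point $z\in\{z_1,\dots,z_{N-1}\}$ and an integer $k\geq0$ such that $J\subset S_w(B(z,e^{-k}))$, $|\ell(w)+k-L|\leq1$, and
\[
\osc(f,J)\leq C_\eps\,e^{\eps L}\,e^{-\gamma k}\prod_{l=0}^p\|T_{w_l,j_l}\|,\qquad\text{where }\gamma=\max_l\gamma_{j_l}.
\]
In particular, $h_f\geq\amin$ everywhere.
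\end{proposition}

\begin{proof}
Let $w$ be the longest word with $J\subset I_w$. Then $S_w^{-1}J$ contains some $z=z_i$ with $0<i<N$. It is contained in $B(z,e^{-k})$ for $k=\lfloor L-\ell(w)\rfloor$. By \eqref{eq:osc}, $\osc(f,J)\leq\osc(fT_w,B(z,e^{-k}))$.

Applying the definition of $\gamma_j$ to a basis of $V_j$ gives
\[
\osc(g,B(z,e^{-k}))\leq C_\eps\|g\|e^{-(\gamma_j-\eps/2)k}\qquad(g\in V_j).
\]
Now expand $T_w$ by Lemma \ref{lem:expand}, keep the largest term, and use $|w|\leq CL$. The last assertion follows from Lemma \ref{lem:tau}$(iii)$.
\end{proof}

\subsection{The contribution of the junctions}

Set $\beta_j=\min\{\alpha_k:j\to k\}$. By Lemmas \ref{lem:expand} and \ref{lem:tau}$(iii)$,
\begin{equation}\label{eq:betaj}
\|gT_w\|\leq C_\beta\|g\|\,r_w^\beta\qquad(g\in V_j,\ \beta<\beta_j).
\end{equation}
If $\gamma_j\geq\beta_j$, Lemma \ref{lem:tau}$(ii)$ gives some $k$ with $j\to k$ and $\tau_k(q)\leq\gamma_jq$ for all $q\geq0$. In that case, omitting $q\mapsto\gamma_jq$ from $\Theta_j$ does not change \eqref{eq:D}. In the other case, we have an analogue of Lemma \ref{lem:connect}$(ii)$.

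\begin{lemma}\label{lem:kink}
Assume $\gamma_j<\beta_j$. There is $z\in\{z_1,\dots,z_{N-1}\}$ such that, for every word $u$ and every $\delta\in(0,1]$,
\[
\max_{K\in\cK}\ \max_{\|g\|\leq1}\ \osc(gT_{uK},B(z,\delta))\geq c\,\|T_{u,j}\|\,\delta^{\gamma_j}.
\]
\end{lemma}

\begin{proof}
Let $\widetilde V_j$ be the finite-dimensional space of functions whose class lies in $V_j$. Fix a non-integer $\beta\in(\gamma_j,\beta_j)$. On each side, every $z_i$ is an endpoint of intervals $I_w$ at all small scales. By \eqref{eq:betaj} and Lemma \ref{lem:taylor}, every $g\in\widetilde V_j$ has one-sided Taylor polynomials, with remainder $O(\delta^\beta)$, at each of $z_0,\dots,z_N$. They depend linearly on $g$.

Choose $z$ and $g_0\in\widetilde V_j$ with $h_{g_0}(z)=\gamma_j$, and call $P_g^\pm$ the two Taylor polynomials of $g$ at $z$. Since $\gamma_j<\beta$, the difference $P_{g_0}^+-P_{g_0}^-$ is nonzero. Let $\kappa$ be its order of vanishing at $z$. Let $\lambda(g)$ be the coefficient of $(y-z)^\kappa$ in $P_g^+-P_g^-$. This defines a nonzero linear form on $V_j$. We claim that
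\begin{equation}\label{eq:lambda}
|\lambda(g)|\,\delta^\kappa\leq C\osc(g,B(z,\delta))\qquad(g\in V_j).
\end{equation}
Choose a representative of $g$ whose supremum norm on $B(z,\delta)$ equals this oscillation. On each side of $z$, take $I_w\subset B(z,\delta)$ with endpoint $z$ and $r_w\geq c\delta$. The Taylor coefficients at $0$ and $1$ are bounded linear forms on $\widetilde V_j$ for the supremum norm. Applying them to $g\circ S_w$ gives \eqref{eq:lambda}. Since also $\osc(g_0,B(z,\delta))=O(\delta^\kappa)$, we get $\kappa=\gamma_j$.

Now let $l$ be maximal such that $\lambda$ does not vanish on $Ve_j\cR^l$. For $g\in Ve_j$ and $X\in e_j\cR^l$, maximality gives $\lambda(gT_uX)=\lambda(gT_{u,j}X)$. For every nonzero $b\in\cB_j$, the bilinear form $(g,X)\mapsto\lambda(gbX)$ is nonzero, because $\cB_jb\cB_j=\cB_j$. By compactness, there are such $g$ and $X$, of norm $1$, with $|\lambda(gT_uX)|\geq c\|T_{u,j}\|$. Apply \eqref{eq:lambda} to $gT_uX$, and expand $X$ on the $T_K$.
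\end{proof}

\section{The upper bound for the increasing part of $d_f$}\label{sec:upper}

For a given $\alpha$, we write $\phi_j(q)=\alpha q-\tau_j(q)$. This function is convex, and $\phi_j(0)=1$.

\begin{lemma}\label{lem:D}
The function $D$ is upper semicontinuous and $D(\aL)=1$. On $[\amin,\aL)$, it takes values in $[0,1)$ and is strictly increasing.
\end{lemma}

\begin{proof}
A finite maximum of infima of continuous functions is upper semicontinuous. Taking $q=q'=0$ gives $D\leq1$. At $\alpha=\aL$, some $\phi_j$ is at least $1$ on $[0,\infty)$ by Lemma \ref{lem:tau}$(iv)$, so $D(\aL)=1$. Lemma \ref{lem:tau}$(ii)$ gives $D(\alpha)\geq0$ for $\alpha\geq\amin$.

Let $\amin\leq\alpha<\aL$. All the $\phi_j'(0+)$ are negative, so a small $q=q'$ gives $D(\alpha)<1$. Since $\phi_j(0)=1$, there is $q_0>0$ such that only the values $q\geq q_0$ matter in \eqref{eq:D}. Hence $D(\alpha')\leq D(\alpha)-q_0(\alpha-\alpha')$ for $\alpha'<\alpha$.
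\end{proof}

\begin{proposition}\label{prop:upper}
For every $\alpha\in[\amin,\aL)$, $\dimh\{h_f\leq\alpha\}\leq D(\alpha)$.
\end{proposition}

\begin{proof}
By upper semicontinuity, it is enough to show that $\dimh\{h_f<\alpha\}\leq s$ whenever $D(\alpha)<s<1$.

\smallskip
\noindent\emph{Step 1: exponents adapted to a chain.} Let $Q_j=\{q\geq0:\phi_j(q)<s\}$. This is a non-empty open interval in $(0,\infty)$. The inequality $D(\alpha)<s$ implies
\[
\inf Q_j<\sup Q_k\quad\text{if }j\to k,\qquad\text{and}\qquad(\alpha-\gamma_j)\inf Q_j<s .
\]
Given a chain $(j_0,\dots,j_p)$, put $\gamma=\max_l\gamma_{j_l}$ and
\[
q_l=\eta+\max_{l'\leq l}\inf Q_{j_{l'}}\quad(0\leq l\leq p),\qquad q_{p+1}=q_p .
\]
For $\eta>0$ small enough,
\begin{equation}\label{eq:ql}
0<q_0\leq q_1\leq\dots\leq q_{p+1},\qquad q_l\in Q_{j_l}\ \ (l\leq p),\qquad q_{p+1}(\alpha-\gamma)<s .
\end{equation}

\smallskip
\noindent\emph{Step 2: a weighted family of intervals.} For words $w_l$ and an integer $k\geq0$, set
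\[
y_l=\log\|T_{w_l,j_l}\|+\alpha\ell(w_l)\quad(l\leq p),\qquad y_{p+1}=(\alpha-\gamma)k,\qquad Y_b=\sum_{l\leq b}q_ly_l .
\]
For $b\leq p$, give the weight $e^{Y_b}$ to the interval $I_{w_0i_1\cdots i_bw_b}$. Give the weight $e^{Y_{p+1}}$ to the interval $S_{w_0i_1\cdots i_pw_p}(B(z,e^{-k}))$, where $z\in\{z_1,\dots,z_{N-1}\}$. Let the chain, $b$, the words, the letters, $z$ and $k$ vary. We obtain a countable family of weighted intervals, with repetitions.

The sum of $|I|^s\times(\text{weight of }I)$ over this family is finite. Indeed, it is bounded by a finite sum of products of the series
\[
\sum_w\|T_{w,j_l}\|^{q_l}\,r_w^{\,s-\alpha q_l}\qquad\text{and}\qquad\sum_{k\geq0}e^{k(q_{p+1}(\alpha-\gamma)-s)} .
\]
These converge by \eqref{eq:ql} and Lemma \ref{lem:tau}$(i)$. Hence the union of the intervals of weight at least $A$ has $s$-dimensional Hausdorff content $O(1/A)$.

\smallskip
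\noindent\emph{Step 3: the covering.} Let $h_f(x)<\alpha$. For some $\eps>0$, there are intervals $J\ni x$ of arbitrarily small length $e^{-L}$ with $\osc(f,J)\geq e^{-(\alpha-2\eps)L}$. The data given by Proposition \ref{prop:interval} then satisfy $\sum_{l\leq p+1}y_l\geq\eps L-C_\eps$. By Abel summation, with $1/q_{p+2}=0$,
\[
\sum_{l=0}^{p+1}y_l=\sum_{b=0}^{p+1}\Big(\frac1{q_b}-\frac1{q_{b+1}}\Big)Y_b .
\]
The coefficients are non-negative by \eqref{eq:ql}, and their sum is $1/q_0$. So $Y_b\geq q_0(\eps L-C_\eps)$ for some $b$, and the corresponding interval contains $x$. Thus $x$ lies in intervals of arbitrarily large weight. By Step 2, $\{h_f<\alpha\}$ has zero $s$-dimensional Hausdorff measure.
\end{proof}

Lemma \ref{lem:D} and Proposition \ref{prop:upper} show that $\{h_f<\aL\}$ has Lebesgue measure zero. Together with Lemma \ref{lem:ae} and Proposition \ref{prop:interval}, this proves Theorem \ref{thm:main}$(i)$, and also $(ii)$ at $\alpha=\aL$.

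\section{The lower bound for the increasing part of $d_f$}\label{sec:lower}

\begin{proposition}\label{prop:lower}
For every $\alpha\in[\amin,\aL)$, $d_f(\alpha)\geq D(\alpha)$.
\end{proposition}

\noindent\emph{Proof ideas.}
\begin{itemize}
\item Each tangent to $\tau_j$ provides a well-spread family of words with a prescribed norm.
\item The value $D(\alpha)$ is reached by mixing two tangents, one for $\tau_j$ and one for some $\theta\in\Theta_j$.
\item We glue the two families by connecting words, after a short Lebesgue-typical stretch which absorbs the errors.
\item Repeating this at rapidly increasing scales gives a measure of dimension $D(\alpha)$ carried by $\{h_f\leq\alpha\}$.
\end{itemize}

\subsection{The families of words associated with a tangent}

A \emph{type} of $\tau_j$ is a limit of pairs
\[
(a,\sigma)=\big(\tau_j'(q),\ q\tau_j'(q)-\tau_j(q)\big),
\]
where $q>0$ is a point of differentiability. The types form a compact set. Every one-sided tangent to $\phi_j$ at a point of $(0,\infty)$ has the form $q\mapsto\sigma+(\alpha-a)q$ for some type $(a,\sigma)$. The only type of $q\mapsto\gamma_jq$ is $(\gamma_j,0)$.

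\begin{lemma}\label{lem:type}
Let $(a,\sigma)$ be a type of $\tau_j$ and $\eps>0$. For all large $L$, there is a random word $W\in\Lambda(L)$ such that
\[
\|T_{W,j}\|\geq e^{-(a+\eps)L},\qquad\text{and}\qquad\Prob(u\preceq W)\leq e^{\eps L}r_u^\sigma\quad\text{for every word }u .
\]
\end{lemma}

\begin{proof}
By approximation, we may assume that the type comes from a point of differentiability $q>0$. Give $w\in\Lambda(L)$ the probability $\|T_{w,j}\|^q/Z_j(L,q)$. Uniformly over the prefixes $u$ of words of $\Lambda(L)$,
\begin{equation}\label{eq:gibbs}
\Prob(u\preceq W)\leq C\|T_{u,j}\|^q\,\frac{Z_j(L-\ell(u),q)}{Z_j(L,q)}\leq e^{o(L)}\|T_{u,j}\|^q\,r_u^{-\tau_j(q)} .
\end{equation}
Choose $t\in(0,q)$ so small that $\tau_j(q\pm t)>\tau_j(q)\pm ta-t\eps/2$. The probability that some prefix $u$ satisfies $\|T_{u,j}\|>e^{\eps L}r_u^a$ is at most
\[
e^{-t\eps L+o(L)}\sum_{\ell(u)\leq L+\ell_*}\|T_{u,j}\|^{q+t}\,r_u^{-\tau_j(q)-ta}\leq e^{-t\eps L/2+o(L)},
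\]
by Lemma \ref{lem:tau}$(i)$. The probability that $\|T_{W,j}\|<e^{-(a+\eps)L}$ is at most
\[
e^{-t(a+\eps)L}\,\frac{Z_j(L,q-t)}{Z_j(L,q)}\leq e^{-t\eps L/2+o(L)} .
\]
Condition on the complement of these two events. Then \eqref{eq:gibbs} gives $\Prob(u\preceq W)\leq e^{q\eps L+o(L)}r_u^\sigma$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The choice of the two stretches}

\begin{lemma}\label{lem:mix}
Let $\alpha\in[\amin,\aL)$ and $s<D(\alpha)$. There are $j$, $\theta\in\Theta_j$, a type $(a,\sigma)$ of $\tau_j$, a type $(a',\sigma')$ of $\theta$, and $t\in[0,1]$ such that
\begin{equation}\label{eq:mix}
\sigma\geq s,\qquad t\sigma+(1-t)\sigma'\geq s,\qquad ta+(1-t)a'=\alpha .
\end{equation}
Moreover, either $\theta=\tau_k$ with $j\to k$, or $\theta(q)=\gamma_jq$ with $\gamma_j<\beta_j$.
\end{lemma}

\begin{proof}
The last two conditions in \eqref{eq:mix} mean that a convex combination of the two tangent lines is horizontal, at height at least $s$.

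\smallskip
\noindent\emph{Case 1: some $\phi_k$ is larger than $s$ on $[0,\infty)$.} We take $j=k$ and $\theta=\tau_k$. Recall that $\phi_k'(0+)<0$. If $\phi_k$ has a minimum at $q_*>0$, take its left and right tangents at $q_*$, in this order. The left one has non-positive slope, so $\sigma\geq\phi_k(q_*)>s$. Otherwise $\phi_k$ decreases, and its tangents accumulate, as $q\to\infty$, on a horizontal line of height at least $s$. We use this type and $t=1$.

\smallskip
\noindent\emph{Case 2: every $\phi_k$ takes a value at most $s$ on $[0,\infty)$.} Choose $(j,\theta)$ attaining the maximum in \eqref{eq:D}. By the remark following \eqref{eq:betaj}, we may assume that $\theta$ is as in the statement. Let $q_*>0$ be the first point where $\phi_j=s$. The convex function $\psi(q)=\alpha q-\theta(q)$ is then larger than $s$ on $[q_*,\infty)$.

We claim that $\psi'(q_*+)\geq0$. Otherwise $\psi$ decreases on $[0,q_*]$, so $\psi>s$ on $[0,\infty)$. This is excluded if $\theta=\tau_k$. It is also impossible for a linear function with negative slope.

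Take the left tangent to $\phi_j$ and the right tangent to $\psi$ at $q_*$. Their slopes are respectively non-positive and non-negative, and their values at $q_*$ are at least $s$. This gives \eqref{eq:mix}.
\end{proof}

\subsection{The construction of the random point}

Fix $\alpha\in[\amin,\aL)$, $s<D(\alpha)$ and $\eps>0$. Take the data of Lemma \ref{lem:mix}, and put $\eps'=\min(\eps,(1-s)\eps/4)$. For $L$ large, consider the random word
\[
W=W^0\,K\,W^1\,K'\,W^2 ,
\]
whose five factors are independent and distributed as follows.
\begin{itemize}
\item $W^0$ takes the value $w\in\Lambda(\eps L)$ with probability $r_w$.
\item $K$ and $K'$ are uniform in $\cK$.
\item $W^1\in\Lambda(tL)$ is given by Lemma \ref{lem:type} for $(a,\sigma)$, with error $\eps'$.
\item If $\theta=\tau_k$, then $W^2\in\Lambda((1-t)L)$ is given by Lemma \ref{lem:type} for $(a',\sigma')$, with error $\eps'$. Otherwise, $W^2$ is a fixed word of $\Lambda((1-t)L)$ whose interval contains the point $z$ of Lemma \ref{lem:kink}.
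\end{itemize}
The word $W^1$ is empty if $t=0$, and $W^2$ is empty if $t=1$.

\begin{lemma}\label{lem:round}
For $L$ large enough, the following properties hold.
\begin{itemize}
\item[$(i)$] Given $(K,K')$, no value of $W$ is a proper prefix of another one, and $\Prob(u\preceq W\mid K,K')\leq r_u^s$ for every word $u$.
\item[$(ii)$] For every word $u$ with $\ell(u)\leq\eps L$, with probability at least $(\#\cK)^{-2}$,
\[
-\log\omega(uW)\leq\big(\alpha+(2C_0+2)\eps\big)\,\ell(uW).
\]
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The first claim holds because it holds for each set $\Lambda(\cdot)$. For the second, we may assume $s>0$. If $u$ is a prefix of a value of $W^0$, its probability is $r_u\leq r_u^s$. Otherwise, call $u_0$, $u_1$, $u_2$ the parts of $u$ lying in $W^0$, $W^1$, $W^2$. Its probability is at most $r_{u_0}e^{2\eps'L}r_{u_1}^\sigma r_{u_2}^{\sigma'}$. We have
\[
(\sigma-s)\ell(u_1)+(\sigma'-s)\ell(u_2)\geq-C .
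\]
This is clear if $u_2$ is empty. If not, then $\ell(u_1)=tL+O(1)$, and the left side is affine in $\ell(u_2)\in[0,(1-t)L+\ell_*]$. By \eqref{eq:mix}, it is at least $-C$ at both ends. So the probability is at most $Ce^{2\eps'L-(1-s)\eps L}r_u^s\leq r_u^s$.

$(ii)$ Fix the values of $W^0$, $W^1$ and $W^2$. By Lemma \ref{lem:connect}$(ii)$, or by Lemma \ref{lem:kink} with $\delta=r_{W^2}$, there are $K'\in\cK$ and $g\in V$ with $\|g\|\leq1$ such that
\[
\cN(g):=\osc\big(gT_{W^1K'},\widehat I_{W^2}\big)\geq c\,\|T_{W^1,j}\|\,e^{-(a'+\eps')(1-t)L}\geq c\,e^{-(\alpha+\eps)L}.
\]
Apply Lemma \ref{lem:connect}$(i)$ to the seminorm $\cN$ and the word $uW^0$. Since $S_v(\widehat I_{W^2})\subset\widehat I_{vW^2}$ for every word $v$, we obtain $K\in\cK$ such that
\[
\omega(uW)\geq c\,r_{uW^0}^{C_0}\,e^{-(\alpha+\eps)L}\geq c\,e^{-(\alpha+(2C_0+1)\eps)L}.
\]
This pair $(K,K')$ is drawn with probability $(\#\cK)^{-2}$, and $\ell(uW)\geq L$.
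\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take $s_k$ increasing to $D(\alpha)$ and $\eps_k\to0$. Let $W_1,W_2,\dots$ be independent words built as above with parameters $(s_k,\eps_k,L_k)$. Choose $L_k$ so large that Lemma \ref{lem:round} applies and that $\ell(W_1\cdots W_{k-1})\leq\eps_kL_k$ surely. Let $X$ be the point coded by $W_1W_2\cdots$, and let $\mu$ be its law.

Whatever the past, the event in Lemma \ref{lem:round}$(ii)$ occurs at step $k$ with probability at least $(\#\cK)^{-2}$. So it almost surely occurs infinitely often, and $h_f(X)\leq\alpha$ by \eqref{eq:homega}. If $\alpha=\amin$, then $h_f(X)=\alpha$. If $\alpha>\amin$, then $D(\alpha)>0$.

Condition on all the connecting words. The bounds of Lemma \ref{lem:round}$(i)$ then multiply along the successive $W_k$. Hence, for $0<s<D(\alpha)$, the probability that $u$ is a prefix of $W_1W_2\cdots$ is at most $C_sr_u^s$. An interval of length $e^{-L}$ meets boundedly many $I_w$ with $w\in\Lambda(L)$. So $\mu(J)\leq C_s|J|^s$ for every interval $J$, and $\mu$ vanishes on all sets of dimension less than $D(\alpha)$.

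By Proposition \ref{prop:upper} and Lemma \ref{lem:D}, $\{h_f<\alpha\}$ is a countable union of such sets. Thus $\mu$ is carried by $\{h_f=\alpha\}$, and $d_f(\alpha)\geq D(\alpha)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}$(ii)$.

\section{The decreasing part of $d_f$}\label{sec:decreasing}

For $\alpha\geq\aL$, one has $\tau^*(\alpha)=\inf_{q\leq0}(\alpha q-\tau(q))$. By Lemma \ref{lem:tau}$(ii)$, this lies in $[0,1]$ for $\alpha\leq\amax$. It equals $-\infty$ for $\alpha>\amax$.

\begin{proposition}\label{prop:decupper}
Let $f$ be closed and $\alpha\geq\aL$. Then $\dimh\{h_f\geq\alpha\}\leq\tau^*(\alpha)$. In particular, this set is empty for $\alpha>\amax$.
\end{proposition}

\begin{proof}
Since $f$ is closed, $\|T_w\|\leq C\omega(w)$. Let $h_f(x)\geq\alpha$ and $\eps>0$. For all large $L$, the prefix $w\in\Lambda(L)$ of $x$ satisfies $\|T_w\|\leq e^{-(\alpha-\eps)L}$. For $q\leq0$, there are at most $e^{q(\alpha-\eps)L}Z(L,q)$ such words. This gives the bound, and there is no such word for large $L$ if $q(\alpha-\eps)-\tau(q)<0$.
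\end{proof}

For the lower bound, we extract iterated function systems on which the oscillations are small. Fix a word $w_*$ such that $I_{w_*}$ is at distance at least $r_{w_*}$ from $0$ and $1$. Then
\begin{equation}\label{eq:wstar}
\omega(uw_*)\leq\|fT_u\|\qquad\text{for every word }u .
\end{equation}

\begin{lemma}\label{lem:safe}
Let $\alpha\in(\aL,\amax]$, $\eps>0$ and $s=\max(0,\tau^*(\alpha)-\eps)$. There is a finite set $\Gamma$ of words beginning with $w_*$, none a prefix of another, such that $\|T_v\|\leq r_v^{\alpha-\eps}$ for all $v\in\Gamma$, and $\sum_{v\in\Gamma}r_v^s\geq1$.
\end{lemma}

\begin{proof}
Define the types of $\tau$ as in Section \ref{sec:lower}, but with $q<0$. We first claim that, for such a type $(a,\sigma)$, $\eta>0$ and $L$ large, at least $e^{(\sigma-\eta)L}$ words of $\Lambda(L)$ satisfy $\|T_w\|\leq e^{-(a-\eta)L}$.

We may assume that the type comes from a point of differentiability $q<0$. Give $w\in\Lambda(L)$ the probability $\|T_w\|^q/Z(L,q)$. Markov's inequality at $q\pm t$, as in Lemma \ref{lem:type}, shows that the words with $|\log\|T_w\|+aL|\leq\eta L$ have total probability tending to $1$. Each of them has probability at most $e^{-(\sigma-|q|\eta)L+o(L)}$. As $\eta$ is arbitrary, the claim follows.

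Next, there are two types and $t\in[0,1]$ with
\[
ta+(1-t)a'\geq\alpha,\qquad t\sigma+(1-t)\sigma'\geq\tau^*(\alpha).
\]
To see this, minimize $\alpha q-\tau(q)$ over $q\leq0$. If the minimum is attained at some $q<0$, take the two one-sided tangents there. If it is attained at $0$, or approached at $-\infty$, take a limit of tangents and $t=1$.

Let $\Gamma$ consist of the words $w_*vv'$, where $v\in\Lambda(tL)$ and $v'\in\Lambda((1-t)L)$ are given by the claim for the two types, with $\eta=\eps/2$. These words have $\ell=L+O(1)$ and norm at most $e^{-(\alpha-\eps/2)L}$. There are at least $e^{(\tau^*(\alpha)-\eps/2)L}$ of them. It remains to take $L$ large.
\end{proof}

\begin{proposition}\label{prop:declower}
For every self-affine $f$ and every $\alpha\in(\aL,\amax]$, $d_f(\alpha)\geq\tau^*(\alpha)$.
\end{proposition}

\begin{proof}
Take $\eps_k<\alpha$ decreasing to $0$. Let $\Gamma_k$ and $s_k$ be given by Lemma \ref{lem:safe}, and put $M_k=\max_{v\in\Gamma_k}\ell(v)$. We build a random point $X$ in stages. Stage $k$ starts from a word $u_k$, where $u_1$ is empty, and has two parts.
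\begin{itemize}
\item[(a)] Append independent words $v\in\Gamma_k$, with probabilities proportional to $r_v^{s_k}$. Stop at the first word $u_k'$ with $\ell(u_k')\geq k(\ell(u_k)+M_k+M_{k+1})$.
\item[(b)] Append independent letters with law $(r_i)$. Stop at the first word $u_{k+1}$, possibly $u_k'$ itself, with $\omega(u_{k+1})\geq r_{u_{k+1}}^\alpha$.
\end{itemize}
Part (b) ends almost surely, by Lemma \ref{lem:ae}, \eqref{eq:homega} and $\alpha>\aL$. Its stopping rule gives $h_f(X)\leq\alpha$.

Let $u$ be a prefix of $X$ ending in part (a). Write $u=u_kv_1\cdots v_pv'$, where $v_l\in\Gamma_k$ and $v'$ is a prefix of a word of $\Gamma_k$. If $p\geq1$, then \eqref{eq:wstar} gives
\[
\omega(u)\leq\|fT_{u_k}T_{v_1\cdots v_{p-1}}\|\leq\omega(u_k)\,r_{v_1\cdots v_{p-1}}^{\alpha-\eps_k}.
\]
If $p=0$, then $\omega(u)\leq\omega(u_k)$. In both cases,
\begin{equation}\label{eq:safe}
-\log\omega(u)\geq-\log\omega(u_k)+(\alpha-\eps_k)\big(\ell(u)-\ell(u_k)-2M_k\big).
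\end{equation}
Since $\omega$ is bounded, this yields $-\log\omega(u_k')\geq(\alpha-o(1))\ell(u_k')$. If $u$ ends in part (b), strictly after $u_k'$, then
\[
\omega(u)\leq\omega(u^-)<r_{u^-}^\alpha\leq Cr_u^\alpha .
\]
Hence $-\log\omega(u_{k+1})\geq(\alpha-o(1))\ell(u_{k+1})$ as well. As $M_{k+1}\leq\ell(u_{k+1})/k$, \eqref{eq:safe} extends this bound to all prefixes ending in part (a) of the next stage. Therefore $h_f(X)=\alpha$.

Finally, the decomposition of an infinite word into the pieces above is unique. A word $v\in\Gamma_k$ is drawn with probability at most $r_v^{s_k}$, and a letter $i$ with probability $r_i$. For a prefix $u$ ending in stage $k$, the unfinished piece has $\ell\leq M_k=o(\ell(u))$. So, along every realization, the probability of the prefix $u$ is at most $r_u^{\tau^*(\alpha)-o(1)}$. The mass distribution principle gives $d_f(\alpha)\geq\tau^*(\alpha)$.
\end{proof}

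Propositions \ref{prop:decupper} and \ref{prop:declower} prove Theorem \ref{thm:main}$(iii)$.

\section{The multifractal formalism for zippers and wavelets}\label{sec:applications}

\subsection{Proof of Corollary \ref{cor:zipper}}

For $n=0$, the oscillation on $B(z,\delta)$ is at most the sum of the oscillations on its two halves. By \eqref{eq:betaj}, $\gamma_j\geq\beta_j$, so the functions $q\mapsto\gamma_jq$ can be omitted. Taking $q=q'$ in \eqref{eq:D} and using $\tau_j\geq\tau$ gives $D\leq\tau^*$ on $[\amin,\aL]$. Taking $\theta=\tau_j$ gives
\[
D(\alpha)\geq\inf_{q\geq0}(\alpha q-\tau_j(q))\qquad\text{for every }j .
\]
This settles the irreducible case.

Let $\alpha=\tau'(q)$ with $q>0$, and choose $j$ with $\tau_j(q)=\tau(q)$. Since $\tau_j\geq\tau$, every supergradient of $\tau_j$ at $q$ is one of $\tau$, and so equals $\alpha$. Hence $D(\alpha)\geq\alpha q-\tau(q)=\tau^*(\alpha)$. If $\tau$ is differentiable on $(0,\infty)$, this covers $(\amin,\aL)$. The endpoint $\amin$ follows from the upper semicontinuity of $D$. The other assertions are contained in Theorem \ref{thm:main}. \qed

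\subsection{Proof of Theorem \ref{thm:daub}}

Put $R=2M-1$. We use the following facts from \cite[Chapters 6 and 7]{Dau}. The function $\varphi$ is continuous, is supported on $[0,R]$, has orthonormal translates, and satisfies
\[
\varphi(x)=\sum_{k=0}^Rc_k\varphi(2x-k),\qquad c_0c_R\neq0 .
\]
The polynomial $c(y)=\sum c_ky^k$ satisfies $c(y)c(1/y)+c(-y)c(-1/y)=4$, so $c(y)$ and $c(-y)$ have no common zero. Its only zero on the unit circle is $-1$, of order $M$. For a sequence $\xi$, write $g_\xi=\sum_k\xi_k\varphi(\cdot-k)$. If $\xi$ is a polynomial sequence of degree less than $M$, then $g_\xi$ is a polynomial of the same degree. Finally, $\varphi$ is not a spline, since a refinable spline with independent translates is a B-spline \cite{LLS}.

The restriction of $g_\xi$ to $[p,p+1]$ depends only on the \emph{window} $(\xi_{p-R+1},\dots,\xi_p)\in\R^R$. One has $g_\xi(x/2)=g_{\mathcal S\xi}(x)$, where $(\mathcal S\xi)_k=\sum_lc_{k-2l}\xi_l$. So composition with $S_1$ and $S_2$ is induced by two matrices $\widetilde T_1$ and $\widetilde T_2$. They send the window of $\xi$ at $p$ to the windows of $\mathcal S\xi$ at $2p$ and $2p+1$. Let $\Pi\subset\R^R$ be the space of windows of polynomial sequences of degree less than $M$.

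The next lemma is in the spirit of the results of Wang \cite{Wang} and Protasov \cite{Pro2} on transition matrices. We include a proof.

\begin{lemma}\label{lem:irr}
The matrices $\widetilde T_i$ are invertible, and every proper invariant subspace $U$ of $\R^R$ is contained in $\Pi$.
\end{lemma}

\begin{proof}
Each $\widetilde T_i$ is block triangular. One block is $c_0$ or $c_R$. The other is the Sylvester matrix of $\sum c_{2k}y^k$ and $\sum c_{2k+1}y^k$. These two polynomials are coprime, so $\widetilde T_i$ is invertible.

Let $U_k$ be the space of central windows of finite sequences whose $2k+1$ consecutive windows all lie in $U$. These spaces decrease, so they stabilize at some $U_\infty$. Every element of $U_\infty$ has a left and a right neighbouring window in $U_\infty$. Hence $U_\infty$ is the set of windows of the space $\mathcal X$ of bi-infinite sequences having all their windows in $U$. If $I_w$ is far enough from $0$ and $1$ compared with its length, then $U\widetilde T_w\subset U_\infty$. By invertibility, $U=U_\infty$.

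The space $\mathcal X$ is invariant under the shift and under $\mathcal S$. Since $U$ is proper, its elements satisfy a common non-trivial linear recurrence. So its complexification is spanned by sequences $P(k)y^k$, where $P$ is a polynomial and $y$ runs over a finite set $Y\subset\mathbb C\setminus\{0\}$. It contains $(y^k)$ for each $y\in Y$. The image of the sequence $(y^{2l})_l$ under $\mathcal S$ is
\[
\tfrac12c(1/y)\,y^k+\tfrac12c(-1/y)\,(-y)^k ,
\]
and the two coefficients do not both vanish. Thus each element of $Y$ has a square root in $Y$. As $Y$ is finite, squaring permutes $Y$. So every $y\in Y$ is a root of unity with $-y\notin Y$, which forces $c(-1/y)=0$. Hence $Y\subset\{1\}$, and $\mathcal X$ consists of polynomial sequences.

If one of them had degree at least $M$, then by shift invariance one would have degree exactly $M$. Its image under $\mathcal S$ would contain a nonzero multiple of $(-1)^k$, because the zero of $c$ at $-1$ has order exactly $M$. This is impossible, so $U\subset\Pi$.
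\end{proof}

Take $n\geq M-1$ so large that $h$ is the H\"older exponent. The windows for which $g_\xi$ is a polynomial on $[0,1]$ form an invariant subspace containing $\Pi$. It is proper because $\varphi$ is not a spline, so it equals $\Pi$. Likewise, only the zero window gives the zero function. Therefore, whenever $g_\xi$ is not a polynomial on $[0,1]$, its restriction is self-affine, with $V=\R^R/\Pi$, and this space is irreducible.

Suppose that $g_\xi$ is a polynomial on $[0,1]$ and on $[1,2]$. The two windows lie in $\Pi$ and share $2M-2\geq M$ entries. So they come from the same polynomial sequence, and $g_\xi$ is a polynomial on $[0,2]$. Comparing seminorms on a finite-dimensional space gives
\[
\osc(g_\xi,[0,2])\leq C\big(\osc(g_\xi,[0,1])+\osc(g_\xi,[1,2])\big)\qquad\text{for all }\xi .
\]
After rescaling, the same inequality holds for any two adjacent dyadic intervals of equal length at most $1$. By \eqref{eq:betaj}, the exponent of $g_\xi$ at every dyadic point is at least $\alpha_1$. Hence $\gamma_1\geq\beta_1=\alpha_1$, and $D=\tau^*$ on $[\amin,\aL]$.

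If $g$ is not a polynomial, it is not a polynomial on some $[p,p+1]$. Apply Theorem \ref{thm:main} to every such interval. The integers form a countable set on which the exponent is at least $\amin$, so they do not change the spectrum on $\alpha\leq\aL$. The wavelet has the form $g_\xi(2x)$, and the curve $(\varphi(x+k))_k$ is closed. This proves the theorem. \qed

\subsection{Proof of Proposition \ref{prop:example}}

Take $S_i(x)=(x+i-1)/3$ for $i=1,2,3$. Let $(b_i)=(\frac16,\frac23,\frac16)$, $(t_i)=(1,0,-1)$, and
\[
A_i^+=\begin{pmatrix}b_i&0\\ t_i&\frac13\end{pmatrix},\qquad
A_i^-=\begin{pmatrix}\frac13&0\\ t_i&b_i\end{pmatrix}.
\]
The vector $e=(1,0)^{\mathsf T}$ satisfies $\sum_iA_i^\pm e=e$, and the matrices are contractions for a suitable norm. So \eqref{eq:zipper}, with $P_i=\sum_{k<i}A_k^\pm e$, has a continuous solution $f^\pm$ going from $0$ to $e$. Its second coordinate vanishes at both ends and is nonzero, so $\dim V=2$.

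In both cases, there are two blocks, with
\[
\tau_1(q)=q-1,\qquad\tau_2(q)=-\log_3\big(2\cdot6^{-q}+(2/3)^q\big).
\]
Thus $\tau=\tau_1$ on $[0,1]$ and $\tau=\tau_2$ on $[1,\infty)$. For $q<0$, the bound $\|T_w\|\geq c3^{-|w|}$ and concavity give $\tau=\tau_1$. Moreover $\aL=1$, $\tau_2'(0)=\log54/\log27>1$, and $H:=\tau_2'(1)\approx0.79$.

Since $(t_i)$ is not proportional to $(b_i-\frac13)$, the first coordinate spans the only invariant line. Apart from $1\to1$ and $2\to2$, the only relation is therefore $1\to2$ for $f^+$, and $2\to1$ for $f^-$.

Let $\alpha\in(H,1)$. The function $\phi_1$ decreases to $-\infty$. For $f^+$, the best choice in the term $(1,\tau_2)$ of \eqref{eq:D} is $q=q'$, and it gives $d_{f^+}(\alpha)=\tau^*(\alpha)=\alpha$. For $f^-$, we can let $q'\to\infty$ in the term $(2,\tau_1)$. This gives
\[
d_{f^-}(\alpha)=\inf_{q\geq0}\big(\alpha q-\tau_2(q)\big)<\alpha .
\]
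As $\tau_2'(0)>1$, this stays bounded away from $1$ when $\alpha\to1$, whereas $d_{f^-}(1)=1$. \qed

\begin{thebibliography}{BKK18}

\bibitem[All18]{All18} P. Allaart. Differentiability and H\"older spectra of a class of self-affine functions. \emph{Adv. Math.}, 328:1--39, 2018.

\bibitem[All20]{All20} P. Allaart. The pointwise H\"older spectrum of general self-affine functions on an interval. \emph{J. Math. Anal. Appl.}, 488, 2020. arXiv:1907.09660.

\bibitem[BDS25]{BDS} Z. Buczolich, Y. Demichel and S. Seuret. The multifractal nature of a parametrized family of von Koch functions. arXiv:2503.10190, 2025.

\bibitem[BKK18]{BKK} B. B\'ar\'any, G. Kiss and I. Kolossv\'ary. Pointwise regularity of parameterized affine zipper fractal curves. \emph{Nonlinearity}, 31:1705--1733, 2018.

\bibitem[CR62]{CR} C. W. Curtis and I. Reiner. \emph{Representation theory of finite groups and associative algebras}. Interscience, 1962.

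\bibitem[Dau92]{Dau} I. Daubechies. \emph{Ten lectures on wavelets}. SIAM, 1992.

\bibitem[DL92]{DL92} I. Daubechies and J. C. Lagarias. Two-scale difference equations II. Local regularity, infinite products of matrices and fractals. \emph{SIAM J. Math. Anal.}, 23:1031--1079, 1992.

\bibitem[DL94]{DL94} I. Daubechies and J. C. Lagarias. On the thermodynamic formalism for multifractal functions. \emph{Rev. Math. Phys.}, 6:1033--1070, 1994.

\bibitem[dR47]{deRham} G. de Rham. Un peu de math\'ematiques \`a propos d'une courbe plane. \emph{Elem. Math.}, 2, 1947.

\bibitem[Dub18]{Dub} S. Dubuc. Non-differentiability and H\"older properties of self-affine functions. \emph{Expo. Math.}, 36:119--142, 2018.

\bibitem[Fen09]{Feng} D.-J. Feng. Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices. \emph{Israel J. Math.}, 170:355--394, 2009.

\bibitem[FK60]{FuKe} H. Furstenberg and H. Kesten. Products of random matrices. \emph{Ann. Math. Statist.}, 31:457--469, 1960.

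\bibitem[FK11]{FK} D.-J. Feng and A. K\"aenm\"aki. Equilibrium states of the pressure function for products of matrices. \emph{Discrete Contin. Dyn. Syst.}, 30:699--708, 2011.

\bibitem[FP85]{FP} U. Frisch and G. Parisi. On the singularity structure of fully developed turbulence. In \emph{Turbulence and predictability in geophysical fluid dynamics and climate dynamics}. North-Holland, 1985.

\bibitem[Jaf97]{Jaf} S. Jaffard. Multifractal formalism for functions. Part II: Self-similar functions. \emph{SIAM J. Math. Anal.}, 28:971--998, 1997.

\bibitem[LLS95]{LLS} W. Lawton, S. L. Lee and Z. Shen. Characterization of compactly supported refinable splines. \emph{Adv. Comput. Math.}, 3:137--145, 1995.

\bibitem[Pro06a]{Pro} V. Yu. Protasov. Fractal curves and wavelets. \emph{Izv. Math.}, 70:975--1013, 2006.

\bibitem[Pro06b]{Pro2} V. Yu. Protasov. Refinement equations and corresponding linear operators. \emph{Int. J. Wavelets Multiresolut. Inf. Process.}, 4:461--474, 2006.

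\bibitem[Rut21]{Rut} A. Rutar. A multifractal decomposition for self-similar measures with exact overlaps. arXiv:2104.06997, 2021.

\bibitem[Tes06]{Tes} B. Testud. Phase transitions for the multifractal analysis of self-similar measures. \emph{Nonlinearity}, 19:1201--1217, 2006.

\bibitem[Wan95]{Wang} Y. Wang. Two-scale dilation equations and the cascade algorithm. \emph{Random Comput. Dynam.}, 3:289--307, 1995.

\end{thebibliography}

\end{document}
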